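# Memory and rejuvenation in a solvable spin glass: the three length scales of aging, derived

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that an aging spin glass needs three length scales once its temperature is changed. The relations among these lengths have remained empirical, and it is not known whether the measurable one, the Zeeman length, always comes from a correlation function. We settle both matters for a three-dimensional, nearest-neighbor spherical spin glass with many spins per site and weak random single-site entropies. Its aging dynamics is solved for any finite sequence of temperature steps, across the whole crossover from weak to strong chaos. After a jump, the domain size stays locked. Up to bounded factors, the Zeeman length is the *median*, and the rearrangement length the *minimum*, of the old domain size, the newly grown length and the chaos length. The rejuvenation curve is an explicit functional of the chaotic correlation parameter, and memory is recovered uniformly in the strength of chaos. For every protocol, the Zeeman effect is given by the space integral of a positive zero-field correlation function.

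---

A spin glass aged at a temperature $T_1$ and then cooled to $T_2$ may respond as if it had just been quenched. Reheated to $T_1$, it resumes its earlier relaxation [1]. The Janus Collaboration reproduced this *rejuvenation* and *memory* in simulations of the Ising Edwards–Anderson (EA) model [2]. Three lengths were needed to describe the data: the domain size $\xi_{\rm micro}$, the length $\xi_{\rm Zeeman}$ inferred from the effect of a field [3], and the size $\zeta$ of the rearranged regions. Strong rejuvenation was seen only together with strong temperature chaos [4,5].

That work left two problems. One is to build a theory of aging that contains the three lengths. The other is to find a correlation function that yields $\xi_{\rm Zeeman}$ in every protocol. Later studies have quantified memory through empirical scaling forms and phenomenological models [6,7] (see [8] for a review). They also found that $\zeta$ is a proxy for $\xi_{\rm Zeeman}$ when chaos is strong, but not when it is weak [6].

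### The search for a solvable model

The closest exact result is due to Yoshino, Lemaître and Bouchaud [9]. They solved a spherical Mattis model whose ground state is replaced by an unrelated one at each temperature change, and found that memory survives in "ghost" domains. Their model is unfrustrated and has no chaos length. The crossover at a finite chaos length has been studied through scaling arguments and numerical renormalization [10–12]. The mean-field theory of Ref. [13] has no spatial structure.

We place $n$ real spins $s_x=(s_{x1},\dots,s_{xn})$ on each site of a periodic cubic lattice, with

$$\mathcal H=-\sum_{\langle x,y\rangle}s_x\cdot J_{xy}s_y-H\sum_{x,i}s_{xi}.\tag{1}$$

The entries of $J_{xy}$ are independent centered Gaussians of variance $1/(6n)$, as in Wegner's orbital model [14]. Each site also carries an a priori weight $\exp(\kappa\,s_x\cdot W_xs_x/2)$. The $W_x$ are independent Gaussian orthogonal matrices with limiting spectrum $[-2,2]$, and $\kappa>0$ may be arbitrarily small. This is a local version of the random-entropy idea of Ref. [15]. Neither $J$ nor $W$ depends on temperature.

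The spins start as independent standard Gaussians and obey

$$\dot s=[J+\kappa TW-\lambda(t)]\,s+H+\eta ,\tag{2}$$

where $\eta$ is white noise of strength $2T$. The multiplier $\lambda(t)$ imposes $\overline{\langle|s_x|^2\rangle}=n$, where brackets and the overline denote thermal and disorder averages. We send $n$ to infinity, and then the lattice size.

Put $\tan\theta=\kappa T$ and absorb a factor $1/\cos\theta$ into the clock. Any temperature-dependent mobility can be absorbed in the same way. The temperature and the field then become $p=T\cos\theta$ and $h=H\cos\theta$. We work in the spin-glass phase, $q\equiv1-p>0$.

A protocol is a finite sequence of stages with temperatures $T_j$ and durations $\Lambda t_j$. Our results concern the **aging limit** $\Lambda\to\infty$. In it, each $q_j$ converges in $(0,1)$, the $\theta_j$ tend to a common $\theta<\pi/2$, and

$$\Lambda^{1/2}[1-\cos(\theta_i-\theta_j)]\to\gamma_{ij}.\tag{3}$$

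This covers small jumps at fixed $\kappa$, as well as fixed jumps at small $\kappa$. Times are quoted in units of $\Lambda$ and lengths in units of $\Lambda^{1/4}\cos\theta$.

For two temperatures we write $\gamma=\gamma_{12}$ and $\xi^*=\gamma^{-1/2}$. In lattice units $\xi^*\simeq\sqrt2/(\kappa|T_1-T_2|\cos\theta)$. Equation (9) will identify it as the chaos length.

### Three length scales: which one measures what?

Let $C(t',t)=\overline{\langle s_x(t')\cdot s_x(t)\rangle}/n$. By the *range* of a function $G$ we mean $[\sum_r r^2G(r)/\sum_rG(r)]^{1/2}$. We adapt the definitions of Ref. [2] as follows.

- $\xi_{\rm micro}$ is the range of $C_4(r)=\overline{\langle(s^{(1)}_0\cdot s^{(2)}_0)(s^{(1)}_r\cdot s^{(2)}_r)\rangle}/n$, where the superscripts label independent replicas.
- $\xi_{\rm Zeeman}$ is obtained by switching on the field after a time $t_{\rm w}$ in the last stage. The effective time $t^{\rm eff}$ is the first $t$ at which $C(t_{\rm w}+t,t_{\rm w})$ falls to $\omega q$, for a fixed $\omega\in(0,1)$. With $c_2=\partial\log t^{\rm eff}/\partial h^2$ at $h=0$, we set $\xi_{\rm Zeeman}^2\propto|c_2|$. The exponent and the prefactor are those that give $\xi_{\rm Zeeman}=\xi_{\rm micro}$ in fixed-temperature (*native*) runs.
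- $\zeta$ is the range of $C_{2+2}(r)$, the covariance of $c_0$ and $c_r$ divided by $n$, where $c_x=s_x(t)\cdot s_x(t')$. We take the covariance at a fixed earlier configuration and then average it. This departs from Ref. [2] in order to discard the fluctuations of the initial spin lengths, which Ising spins do not have.

A native run of age $t$ has $\xi_{\rm micro}=\xi(t)$, with

$$\xi(t)^2=4\sqrt{t/\pi}.\tag{4}$$

Now age the system for $t_1$ at $T_1$ and then for $t_{\rm w}$ at $T_2$. Write $\xi_1=\xi(t_1)$ and $\xi_2=\xi(t_{\rm w})$, and measure $\zeta$ between the jump and $t_{\rm w}$. Throughout, $B$ denotes a constant, and $\asymp$ means that a ratio lies between two positive constants. In Results 1 and 3 the constants depend at most on $\omega$.

**Result 1 (the three lengths).** *For every $\xi_2\le\xi_1$ and every $\gamma\ge0$,*

$$|\xi_{\rm micro}^2-\xi_1^2|\le B\xi_2^2,\qquad \xi_{\rm Zeeman}\asymp{\rm median}\{\xi_1,\xi_2,\xi^*\},\qquad \zeta\asymp\min\{\xi_1,\xi_2,\xi^*\}.\tag{5}$$

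*In the strong-chaos limit $\gamma\to\infty$,*

$$\xi^2_{\rm micro}\to\frac{\xi_1^6(\xi_1^2+\sqrt2\,\xi_2^2)+\xi_2^8}{\xi_1^6+\xi_2^6},\qquad \xi_{\rm Zeeman}\to\xi_2,\qquad \frac{\zeta}{\xi^*}\to\sqrt{\frac52}.\tag{6}$$

For $\xi^*\ll\xi_2\ll\xi_1$ we thus have $\zeta\ll\xi_{\rm Zeeman}\ll\xi_{\rm micro}$, and both ratios can be made arbitrarily large.

Equation (5) contains both behaviors reported in Ref. [2]. After a large jump, $\xi_{\rm Zeeman}$ follows the native curve. After a modest jump it stays of order $\min\{\xi_1,\xi^*\}$ while $\zeta$ grows like $\xi_2$, so $\zeta$ cannot serve as its proxy.

### From temperature chaos to rejuvenation and memory

For any protocol, count the times $0<t<t'$ from the start of the last stage. We show in **Methods** that

$$C(t',t)=q\,\frac{\varphi(t+t')}{\sqrt{\varphi(2t)\varphi(2t')}},\tag{7}$$

where $\varphi$ is an explicit finite sum of integrals. The same function determines $t^{\rm eff}$ and $\xi_{\rm Zeeman}$.

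Let $X(t)$ be the chaotic correlation parameter of Refs. [2,5], evaluated on the whole sample, for two *native* runs. One has age $t_1$ at $T_1$ and the other has age $t$ at $T_2$. That is, $X$ is their mean squared overlap, divided by the geometric mean of the two same-protocol values.

**Result 2 (chaos determines rejuvenation).** *After the jump $T_1\to T_2$,*

$$C(t',t)=q_2\left(\frac{2\sqrt{tt'}}{t+t'}\right)^{3/4}\frac{X\big(\frac{t+t'}2\big)}{\sqrt{X(t)X(t')}},\tag{8}$$

*where*

$$X(t)=\left(\frac{2\sqrt{t_1t}}{t_1+t}\right)^{3/2}F\!\left(\gamma\sqrt{\frac{2t_1t}{t_1+t}}\right),\qquad F(x)=(1+2x^2)e^{x^2}{\rm erfc}\,x-\frac{2x}{\sqrt\pi}.\tag{9}$$

At equal ages, $X$ is a function of $\xi_1/\xi^*$ that decreases from one to zero. For $\gamma=0$, Eq. (8) describes a native run that is older by $t_1$. For $\gamma\to\infty$, it describes a native run started at the jump. In this model, the correlation between chaos and rejuvenation seen in Ref. [2] is an identity.

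Next consider a cycle: $t_1$ at $T_1$, then $t_2$ at $T_2$, and then back to $T_1$.

**Result 3 (memory).** *For $t_2\le\min\{t_1,u\}$, uniformly in $\gamma$ and up to a factor independent of $u$,*

$$\varphi(u)=(2t_1+u)^{-3/2}\left[1+O\!\left(\sqrt{t_2/\min\{t_1,u\}}\right)\right].\tag{10}$$

*Hence, as $t_2/\min\{t_1,t_{\rm w}\}\to0$, the quantities $C$, $t^{\rm eff}$ and $\xi_{\rm Zeeman}$ become those of a native run of age $t_1+t_{\rm w}$. For $\gamma\to\infty$ and any $t_2$,*

$$\varphi(u)\propto(2t_1+u)^{-3/2}+\frac18\left[\frac{\xi(t_2)}{\xi_1}\right]^6u^{-3/2}.\tag{11}$$

Complete rejuvenation is therefore compatible with perfect memory. By Eq. (11), memory is erased when $\xi(t_2)\gg\xi_1$. This criterion and the recovery time of order $t_2$ agree with the ghost-domain picture [9]. Equation (10) extends the recovery to every chaos length.

### A correlation function for the Zeeman length

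Nonlinear responses are known to admit zero-field expressions [16], but these have no definite sign in general. Here there is a positive one. Let $E_x=\int_{t_{\rm w}}^{t'}\eta_x\,dt$ be the accumulated noise, which Eq. (2) expresses through the spin trajectory. At zero field, define

$$G_{\rm Z}(r)=\frac1{4p^2n}\,\overline{\Big\langle\big(s_0^{(1)}(t')\cdot s_0^{(2)}(t')\big)\big(E_r^{(1)}\cdot E_r^{(2)}\big)\Big\rangle}.\tag{12}$$

**Result 4.** *For every protocol, $G_{\rm Z}(r)\ge0$. To leading order in the aging limit,*

$$c_2=-\frac{\sum_rG_{\rm Z}(r)}{2q\,|\partial\log C/\partial\log t|},\tag{13}$$

*where $t=t'-t_{\rm w}$ and the right-hand side is evaluated at $t=t^{\rm eff}$.*

A weak field thus always shortens $t^{\rm eff}$. The function $G_{\rm Z}$ differs from $C_4$ in one factor: it follows only the noise received after $t_{\rm w}$. This is why it can rejuvenate while $C_4$ stays locked.

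### What is settled, and what is not?

Part of the picture holds exactly for Ising spins. Take the $\pm J$ EA model with Metropolis dynamics, and mimic complete chaos by redrawing the couplings at the jump. Then every disorder-averaged one-replica observable after the jump equals its native value, at any field. Nevertheless, at zero field and for $r\neq0$,

$$C_4^{\rm jump}(r,t)\ \ge\ C_4^{\rm native}(r,t)+\Big(\overline{\langle c_0c_r\rangle}\Big)^2\,C_4^{\rm native}(r,t_1),\tag{14}$$

where $c_x=s_x(0)s_x(t)$ in a native run. The old domains leave a tail in $C_4$ that the averaged magnetic response cannot see.

Results 1–4 themselves are not proved for the Ising model. They use $n\to\infty$ and an explicit random entropy, and their exponents are of mean-field type. For instance, the chaos exponent is $1$, against $1.19(2)$ in Ref. [5]. The slowing down at low temperature is not derived. Also, $t^{\rm eff}$ is fixed by a level of $C$, and we make no claim about a peak in the magnetic relaxation rate.

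If the structure of Eq. (5) carries over to real materials, it has two testable consequences. First, a Zeeman measurement made soon after a jump, with $\xi_2\ll\xi^*\ll\xi_1$, measures the chaos length. Second, the proportionality between $\zeta$ and $\xi_{\rm Zeeman}$ found in Ref. [6] should end when $\xi_2\gg\xi^*$, because $\zeta$ saturates.

## Methods

Sections A–C solve the dynamics for a general protocol, and Section D adds the field. Sections E and F treat the jump and the cycle. Section G proves the statements on Ising spins.

### A. Observables as traces

We first use unscaled times. Let $A=J\cos\theta+W\sin\theta$ and $a=2-A$. As in the solution of the fully connected model [17], we trade $\lambda$ for a function $\Gamma$ with $\Gamma(0)=1$:

$$\dot s=-[a(t)+\dot\Gamma/2\Gamma]\,s+h+\eta .$$

The noise now has strength $2p$. Let $U(t,w)$ be the propagator of $-a(t)$. At $h=0$ the spins are Gaussian at fixed disorder, and their covariance matrix $\Sigma$ obeys

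$$\Gamma(t)\Sigma(t)=\int_{[0,t]}\mu(dw)\,U(t,w)U(t,w)^{\sf T},\qquad \mu=\delta_0+2p(w)\Gamma(w)\,dw.\tag{15}$$

Write ${\rm tr}$ for the disorder-averaged trace per spin. The constraint ${\rm tr}\,\Sigma=1$ is a linear Volterra equation for $\Gamma$.

Define the *twist* of a matrix by $M^{(k)}_{xy}=e^{ik\cdot(x-y)}M_{xy}$. Twisting respects products. With hats for Fourier transforms,

$$\hat C_4(k)={\rm tr}\,\Sigma\Sigma^{(k)},\qquad \hat C_{2+2}(k)={\rm tr}\,\Sigma(t)N^{(k)},\qquad X=\frac{{\rm tr}\,\Sigma_1\Sigma_2}{\sqrt{{\rm tr}\,\Sigma_1^2\;{\rm tr}\,\Sigma_2^2}}.\tag{16}$$

Here $\Sigma_1$ and $\Sigma_2$ belong to the two native runs. The matrix $N$ is the covariance of $s(t')$ given $s(t)$, namely the part of $\Sigma(t')$ that comes from $w>t$ in Eq. (15).

### B. Traces as sums over triangulations

We need traces of products of exponentials of the $a_j$, some of them twisted. Expand in powers and use Wick's theorem. The limit $n\to\infty$ can be taken term by term, because at fixed lattice size $\|J\|$ and $\|W\|$ have Gaussian tails uniformly in $n$. Only non-crossing pairings survive [14,18].

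Contracting an adjacent pair $A_iA_j$ gives the identity matrix times $\rho_{ij}=\cos(\theta_i-\theta_j)$. If exactly one member is twisted, the sum over neighbors gives instead

$$\rho_{ij}(k)=\rho_{ij}-\cos\theta_i\cos\theta_j\Big(1-\tfrac13\sum_{l=1}^3\cos k_l\Big).\tag{17}$$

Removing adjacent pairs one at a time shows that a pairing weighs the product of these factors. Thus the $A_j$ and their twists form a semicircular family of unit variance. In particular, $a_j\ge0$ in the limit.

Let $P_m$ be the monic Chebyshev polynomials of the second kind on $[-2,2]$, and $I_m$ the modified Bessel functions. Then

$$e^{-\tau a}=\sum_{m\ge0}g_\tau(m)P_m(A),\qquad g_\tau(m)=\frac{m+1}{\tau}e^{-2\tau}I_{m+1}(2\tau).$$

The free Wick formula [19] states that ${\rm tr}\prod_jP_{d_j}(A_j)$ is the sum over non-crossing pairings of blocks of sizes $d_j$, with no pair inside a block. Such a pairing is fixed by the numbers $m_e$ of pairs joining two blocks. Therefore

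$${\rm tr}\prod_{j=1}^{\nu}e^{-\tau_ja_j}=\sum_{\{m_e\}}\prod_e\rho_e^{m_e}\prod_jg_{\tau_j}(d_j),\qquad d_j=\sum_{e\ni j}m_e .\tag{18}$$

Here $e$ runs over the sides and diagonals of a $\nu$-gon, and edges with $m_e>0$ may not cross. For $\nu=2$ there is one edge.

As a function of $\tau$, $g_\tau(m)$ is the density of the first-passage time to $m+1$ of a random walk with unit rates [20]. It integrates to one, and convolution with $g_\cdot(0)$ raises $m$ by one. It also satisfies

$$g_\tau(m)\le\frac{B(m+1)}{(1+\tau)^{3/2}},\qquad g_\tau(m)\le\frac{B}{1+\tau}\,e^{-m/\sqrt{1+\tau}}.\tag{19}$$

The first bound uses $I_{m+1}\le I_1$. The second follows by shifting the contour of the Fourier integral for $I_m$ by $2i/\sqrt{1+\tau}$. By the local limit theorem,

$$\Lambda\,g_{\Lambda\tau}(\lfloor\ell\sqrt\Lambda\rfloor)\to f_\tau(\ell)=K(\tau)\,\ell\,e^{-\ell^2/4\tau},\qquad K(\tau)=\frac1{2\sqrt\pi\,\tau^{3/2}}.$$

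For durations $\Lambda\tau_j$, Eq. (18) is thus a Riemann sum, dominated thanks to Eq. (19). A graph with $M$ occupied edges contributes $O(\Lambda^{M/2-\nu})$. The leading graphs are the triangulations, which have $M=2\nu-3$. At $k=0$ we obtain

$$\Lambda^{3/2}\,{\rm tr}\prod_je^{-\Lambda\tau_ja_j}\to Z=\sum_{\rm triangulations}\int_{\ell_e\ge0}\prod_ed\ell_e\,e^{-\gamma_e\ell_e}\prod_jf_{\tau_j}\Big(\sum_{e\ni j}\ell_e\Big).\tag{20}$$

Suppose now that a consecutive group of vertices is twisted. By Eq. (17), the second moment $-\nabla_k^2|_{k=0}$ inserts a factor $\Lambda^{1/2}\cos^2\theta\;\ell_\times$ in Eq. (20). Here $\ell_\times$ is the total length of the edges that join twisted to untwisted vertices. In our units, **the squared range is the mean of $\ell_\times$**.

We also need bounds valid for all durations. Let $S'$ and $S''$ be the total twisted and untwisted durations, and $S=S'+S''$. Setting every $\theta_j$ to zero can only increase the trace at $k=0$ and its second moment. By Eq. (19),

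$$0\le{\rm trace}\le g_S(0),\qquad 0\le\text{second moment}\le\sum_mm\,g_{S'}(m)g_{S''}(m)\le\frac B{1+S}.\tag{21}$$

### C. The aging limit

At fixed temperature, iterating the Volterra equation gives $\Gamma_p(t)=\sum_mp^mg_{2t}(m)$. Its integral is $1/(2q)$. For any protocol, Eq. (21) implies

$$\Gamma(t)\le\Gamma_{\max p}(t)\le B(1+t)^{-3/2}.$$

So the mass of $\mu$ beyond $w$ is $O(w^{-1/2})$, uniformly in $\Lambda$. On the scale $\Lambda$, the measure $\mu$ collapses to a mass $1+p_1/q_1=1/q_1$ at the origin.

*The autocorrelation.* Let the last stage begin at $t_s$. A native run may be cut into two stages for this purpose. Define

$$\Phi(u)=\Gamma(t_s)\,{\rm tr}\,[\Sigma(t_s)e^{-ua}].$$

This function is completely monotone and at most $B\Lambda^{-3/2}$. Insert Eq. (15). For $u$ of order $\Lambda$, Eq. (21) bounds the integrand by $B\Lambda^{-3/2}$ uniformly in $w$. Hence $\Lambda^{3/2}\Phi(\Lambda u)\to\varphi(u)/q_1$. If $m$ stages precede the last one,

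$$\varphi(u)=Z\ \text{ for the polygon with durations }(2t_1,t_2,\dots,t_m,u,t_m,\dots,t_2).\tag{22}$$

The limit is completely monotone. By Eq. (20), $\varphi(u)/K(u)$ increases to a finite limit as $u\to\infty$.

Counting times from $t_s$, we have

$$\sqrt{\Gamma(t)\Gamma(t')}\;C(t',t)=\Phi(t+t')+2p\int_0^t\Gamma(w)\,g_{t+t'-2w}(0)\,dw .\tag{23}$$

At $t'=t$ this equation is solved by

$$\Gamma(t)=\Phi(2t)+\int_0^tR(w)\,\Phi(2t-2w)\,dw,\qquad R=2p\Gamma_p,\qquad\int_0^\infty R=\frac pq.\tag{24}$$

Dominated convergence gives $\Lambda^{3/2}\Gamma(\Lambda t)\to\varphi(2t)/(q_1q)$, locally uniformly in $t>0$. When $t'-t$ is of order $\Lambda$, the integral in Eq. (23) is $O(\Lambda^{-2})$. Equation (7) follows.

The derivative with respect to $t'$ converges as well. Both $\Phi$ and the right side of Eq. (23) are convex, so their derivatives converge. In the derivative of Eq. (24), the boundary term and the region $w>t/2$ are $O(\Lambda^{-3})$. The rest is of order $\Lambda^{-5/2}$ and converges by domination.

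*Two-replica quantities.* Both $\Gamma^2\hat C_4$ and its analogue for $X$ are double integrals over $\mu$. The region where both variables exceed half the corresponding age contributes $O(\Lambda^{-5/2})$ to the trace and $O(\Lambda^{-2})$ to the second moment. Elsewhere, Eq. (21) bounds the integrands by $B\Lambda^{-3/2}$ and $B\Lambda^{-1}$. We may therefore replace each $\mu$ by its point mass and use Eq. (20).

### D. The Zeeman length

A field applied at $t_{\rm w}$ adds $h\chi\mathbf 1$ to $s(t')$, where $\mathbf 1$ is the uniform vector and

$$\chi=\int_{t_{\rm w}}^{t'}\sqrt{\Gamma(w)/\Gamma(t')}\;e^{-(t'-w)a}\,dw .$$

At zero field, $\langle s(t')E^{\sf T}\rangle=2p\chi$. Consequently

$$G_{\rm Z}(r)=\frac1n\sum_{i,j}\overline{\chi_{0i,rj}^2}\ge0,\qquad Q(t')\equiv\sum_rG_{\rm Z}(r)={\rm tr}\,\chi^2 .$$

The law of the disorder is invariant under flipping the sign of any one spin. The off-diagonal entries of $\chi^2$ therefore average to zero, and the field adds the source $h^2\Gamma Q$ to the Volterra equation for $\Gamma$. Since $\langle s(t_{\rm w})\rangle=0$, the field enters $C(t',t_{\rm w})$ only through the factor $\Gamma(t')^{-1/2}$. Solving as in Eq. (24) gives an identity valid at all times:

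$$-2\,\frac{\partial\log C}{\partial h^2}\bigg|_{h=0}=Q(t')+\int_{t_{\rm w}}^{t'}R(t'-w)\frac{\Gamma(w)}{\Gamma(t')}Q(w)\,dw .\tag{25}$$

From here on we use scaled times. With $\psi(u)=\varphi(2t_{\rm w}+u)/\varphi(2t_{\rm w})$ and $t=t'-t_{\rm w}$,

$$C\to\frac{q\,\psi(t)}{\sqrt{\psi(2t)}},\qquad \frac Q{\sqrt\Lambda}\to\int_0^t\!\!\int_0^t\frac{\sqrt{\psi(2w)\psi(2w')}}{\psi(2t)}\,K(2t-w-w')\,dw\,dw'.\tag{26}$$

The singularity is integrable. By dominated convergence, the right side of Eq. (25) is asymptotic to $Q/q$.

A completely monotone $\psi$ with a tail $\asymp u^{-3/2}$ has $(\log\psi)''>0$. The limit of $C$ thus falls from $q$ to $0$ with a negative derivative, and crosses $\omega q$ once. There is no earlier crossing at a separation $o(\Lambda)$, because the right side of Eq. (23) decreases in $t'$ while $\Gamma$ converges locally uniformly. Implicit differentiation now gives Eq. (13), which proves Result 4.

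Equations (13) and (26) make $\xi_{\rm Zeeman}$ a functional of $\psi$ alone. We shall use two of its properties.

1. *Scaling.* Replacing $\psi(u)$ by $\psi(u/b)$ multiplies $\xi^2_{\rm Zeeman}$ by $\sqrt b$. A native run has $\psi=(1+u/2t_{\rm w})^{-3/2}$, so that $|c_2|\propto\sqrt{t_{\rm w}}$. This justifies our calibration.
2. *Continuity.* Both $t^{\rm eff}$ and $\xi_{\rm Zeeman}$ are positive and finite. They are continuous when completely monotone functions converge locally uniformly to a $\psi$ as above, since the derivatives converge and the crossing is transversal.

### E. The temperature jump

For two vertices with durations $\alpha$ and $\beta$, Eq. (20) reads

$$Z=K(\alpha+\beta)\,F(\gamma\sqrt\sigma),\qquad \sigma=\frac{\alpha\beta}{\alpha+\beta},\qquad F(x)=\frac1{2\sqrt\pi}\int_0^\infty y^2e^{-y^2/4-xy}dy.\tag{27}$$

This is the function $F$ of Eq. (9). It obeys $F\asymp(1+x)^{-3}$, $-F'/F\asymp(1+x)^{-1}$ and $-F'(0)=4/\sqrt\pi$.

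The mean edge length at $\gamma=0$ and $\alpha=\beta=2t$ gives Eq. (4). For the jump, $\varphi(u)$ is Eq. (27) with $\alpha=2t_1$ and $\beta=u$. Equation (16) gives $X(t)=\varphi(2t)/\sqrt{K(4t_1)K(4t)}$, which is Eq. (9). Thus $\varphi(u)\propto u^{-3/4}X(u/2)$, and Eq. (7) becomes Eq. (8). This proves Result 2.

**The Zeeman length.** Put $t_0=t_1/(1+2\gamma^2t_1)\asymp\min\{t_1,\gamma^{-2}\}$. The estimates on $F$, together with $\sigma\le u$ and $d\log\sigma/du\le1/u$, give

$$\varphi(u)\asymp(1+2\gamma^2t_1)^{-3/2}(u+2t_0)^{-3/2},\qquad |(\log\varphi)'(u)|\le\frac B{\sqrt{u(u+t_0)}}.$$

Choose the unit of time so that $t_{\rm w}+t_0=1$. Then $\psi\asymp(1+u)^{-3/2}$ and $|\psi'|\le Bu^{-1/2}$, with absolute constants. By the Arzelà–Ascoli theorem this family is relatively compact, and its limit points obey the same two-sided bound.

Continuity therefore bounds $\xi_{\rm Zeeman}$ above and below. Restoring units gives $\xi^4_{\rm Zeeman}\asymp t_{\rm w}+t_0$, which for $t_{\rm w}\le t_1$ is the median rule. As $\gamma\to\infty$, $\psi$ tends to the native function of age $t_{\rm w}$, so $\xi_{\rm Zeeman}\to\xi_2$.

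**The length $\zeta$.** Write $t=t_{\rm w}$. By Eq. (16), $\hat C_{2+2}$ is proportional to the convolution of $\Gamma(w)$ with a version of $\Phi(2w)$ in which $e^{-ua}$ is twisted. By Eq. (21), the second moment of the latter is $O(\Lambda^{-1})$ uniformly in $w$. Dominated convergence gives

$$\zeta^2=\frac{\int_0^t\varphi(2w)\,[-\partial_\gamma\varphi](2t-2w)\,dw}{\int_0^t\varphi(2w)\,\varphi(2t-2w)\,dw}.\tag{28}$$

For $u\le2t_1$ we have $u/2\le\sigma\le u$, so $-\partial_\gamma\log\varphi(u)\asymp\min\{\sqrt u,1/\gamma\}$. The weight in the denominator is symmetric under $w\to t-w$, so half of it has $2t-2w\ge t$. Hence $\zeta^2\asymp\min\{\sqrt t,1/\gamma\}$, which is the minimum rule.

For $\gamma\to\infty$, use

$$\frac{\varphi(u)}{K(2t_1)}=\int_0^\infty\ell\,e^{-\ell^2/8t_1-\gamma\ell}f_u(\ell)\,d\ell,\qquad\int_0^\infty f_u(\ell)\,du=1.$$

As a function of $u$, the left side has a mass $\gamma^{-2}$ that concentrates at zero, and a tail $2\gamma^{-3}K(u)$. After applying $-\partial_\gamma$, the mass is $2\gamma^{-3}$ and the tail is $6\gamma^{-4}K(u)$. Splitting the integrals in Eq. (28) at $t/2$ yields $\gamma\zeta^2\to(6+4)/(2+2)=5/2$.

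**Power counting.** Call an edge *mixed* if it joins different temperatures, and a vertex *isolated* if all its edges are mixed. Rescale the mixed lengths by $1/\gamma$. Bound $f_\tau(\ell)$ by $K(\tau)\ell$ at isolated vertices and by $Be^{-\ell}$ at the others. By dominated convergence, a triangulation with $M$ mixed edges and $V$ isolated vertices is of order $\gamma^{-M-V}$ as $\gamma\to\infty$. An isolated vertex with two edges, whose neighbors are not isolated, contributes a factor $2\gamma^{-3}K(\tau)$.

**The domain size.** The relevant polygon is a hexagon with vertices $1,\dots,6$ and durations $(t,2t_1,t,t,2t_1,t)$. The last three vertices are twisted. Two groups of triangulations are of order $\gamma^{-6}$.

- The four that contain the diagonal $25$ have six mixed edges and no isolated vertex. Their total is asymptotic to $4\gamma^{-6}K(4t_1)K(2t)^2$. In the limit $\ell_\times=\ell_{25}+\ell_{34}+\ell_{61}$, whose mean is $\xi_1^2+\sqrt2\,\xi_2^2$.
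- Without $25$, the vertices $2$ and $5$ are isolated. The order $\gamma^{-6}$ is reached only if no diagonal touches them. The remaining quadrilateral is that of a native run of age $t$. The total is asymptotic to $4\gamma^{-6}K(2t_1)^2K(4t)$, and the mean of $\ell_\times$ is $\xi_2^2$.

The two weights are in the ratio $\xi_1^6:\xi_2^6$, which gives the first limit in Eq. (6).

For the uniform bound, take $t_1=1$ and $t\le1$. Rescale every length except $\ell=\ell_{25}$ by $\sqrt t$, and put $x=\gamma\sqrt t$. Each rescaled edge touches a vertex of duration $t$, so all integrals converge even at $x=0$.

The triangulations with $25$ weigh at least $(1+x)^{-6}/B$. To see this, restrict the rescaled mixed lengths to $[0,1/(1+x)]$ and the rescaled $\ell_{34},\ell_{61}$ to $[1,2]$.

Now insert $\ell_\times-\xi_1^2$. The function

$$\int_0^\infty(\ell-\xi_1^2)\,f_2(\ell+Y)\,f_2(\ell+Y')\,d\ell$$

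is Lipschitz for $Y,Y'\ge0$ and vanishes at the origin. Each of $Y$, $Y'$ and $\ell_\times-\ell$ is $\sqrt t$ times a sum of rescaled lengths. These triangulations therefore contribute $O(\sqrt t\,(1+x)^{-6})$. For the others, the bound $f_2(\ell)\le K(2)\ell$ at the vertices $2$ and $5$ gives $O(t^{3/2}(1+x)^{-6})$. Dividing by the weight yields $|\xi^2_{\rm micro}-\xi_1^2|\le B\sqrt t$. This completes Result 1.

### F. The temperature cycle

Now $\varphi$ belongs to the quadrilateral $(2t_1,t_2,u,t_2)$, whose four sides are mixed. Let $Z_1$ be the term whose diagonal joins the two $T_1$ vertices, and $Z_2$ the other term. As $\gamma\to\infty$, power counting gives

$$Z_1\sim4\gamma^{-6}K(t_2)^2K(2t_1+u),\qquad Z_2\sim4\gamma^{-6}K(2t_2)K(2t_1)K(u).$$

Since $K(2t_2)K(2t_1)/K(t_2)^2=(t_2/4t_1)^{3/2}$, this is Eq. (11).

For general $\gamma$, let $\alpha\ge\beta$ be the numbers $2t_1$ and $u$. Each $T_2$ vertex, with its two sides, has total weight $b=F(\gamma\sqrt{t_2})$. Normalizing these weights to a probability gives

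$$Z_1=b^2\,\mathbb E\,v(Y,Y'),\qquad v(Y,Y')=\int_0^\infty f_\alpha(\ell+Y)f_\beta(\ell+Y')\,d\ell .$$

Here $Y+Y'$ is the sum of the four sides, and $\mathbb E(Y+Y')\le B\sqrt{t_2}$.

We have $v(0,0)=K(\alpha+\beta)$ and

$$|\partial_Yv|\le\sup|f_\alpha'|\int_0^\infty f_\beta\le\frac{K(\alpha)}{\sqrt{\pi\beta}}.$$

At $Y=0$, integration by parts gives $\partial_{Y'}v=-\partial_Yv$. Moving first along $Y'$ and then along $Y$, we obtain

$$Z_1=b^2K(\alpha+\beta)\big[1+O(\sqrt{t_2/\beta})\big].$$

In $Z_2$, use $f_\tau(\ell)\le K(\tau)\ell$ at the $T_1$ vertices and rescale all lengths by $\sqrt{t_2}$. Then

$$Z_2\le BK(\alpha)K(\beta)\,t_2^{3/2}(1+\gamma\sqrt{t_2})^{-6}\le Bb^2K(\alpha+\beta)\,(t_2/\beta)^{3/2}.$$

These estimates prove Eq. (10). In units where $t_1+t_{\rm w}=1$, it follows that $\psi$ tends uniformly to $(1+u/2)^{-3/2}$. The continuity property of Section D completes Result 3.

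### G. Ising spins with redrawn couplings

Let $J$ and $J'$ be the independent couplings before and after the jump. For a set of sites $S$, put $s_S=\prod_{x\in S}s_x$, and let $m_S(J)=\langle s_S\rangle$ at the jump.

The gauge transformation $J_{xy}\to\epsilon_x\epsilon_yJ_{xy}$ preserves the law of $J$ and multiplies $m_S$ by $\prod_{x\in S}\epsilon_x$. Hence $\overline{m_Sm_{S'}}=0$ for $S\ne S'$.

Taking $S'=\emptyset$ shows that the configuration at the jump, averaged over $J$, is uniform. It is also independent of $J'$. The later trajectory of one replica therefore has exactly the native law, at any field.

Finally, expand the expectation of $s_0(t)s_r(t)$, given the configuration at the jump, as $\sum_Sb_S(J')\,s_S$. Orthogonality gives

$$C_4^{\rm jump}(r,t)=\sum_S\overline{b_S^2}\;\overline{m_S^2}.$$

In terms of a native run with couplings $J'$, we have $b_\emptyset=\langle s_0(t)s_r(t)\rangle$ and $b_{\{0,r\}}=\langle c_0c_r\rangle$. Keeping these two terms and using $\overline{b^2}\ge\overline b^{\,2}$ proves Eq. (14).
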